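\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[A Hodge index inequality for the J-equation]
{A Hodge index inequality and finiteness of optimal destabilizers for the J-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sivaram and Sj\"ostr\"om Dyrefelt that
the J-equation on a compact K\"ahler manifold has only finitely many optimally
destabilizing curves and divisors. The main step is a Hodge index inequality,
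obtained by solving one linear equation and completing a square. By a separate
duality argument we also recover their containment of all optimal destabilizers
in a Siu upper-level set, and Liu's finiteness theorem in intermediate
dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider two K\"ahler classes $\al,\be$ on a connected compact
K\"ahler manifold $X$ of dimension $n\geq2$, and a K\"ahler form $\chi\in\be$.
Donaldson's J-equation \cite{Don99} is the equation
\[
\tr_\omega\chi=c,\qquad c:=n\frac{\be\cdot\al^{n-1}}{\al^n},
\]
for a K\"ahler form $\omega\in\al$. Song and Weinkove \cite{SW08} reduced its
solvability to a pointwise cone condition. The numerical criterion conjectured
by Lejmi and Sz\'ekelyhidi \cite{LS15} was then proved by G.~Chen \cite{Che21}
in a uniform version, and by Song \cite{So20} as originally stated.

In this paper a \emph{subvariety} is closed, reduced, irreducible and of
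positive dimension. The criterion involves the slopes of $p$-dimensional
subvarieties and the associated stability threshold,
\[
\mu(V)=\mu_{\al,\be}(V):=p\frac{\int_V\be\wedge\al^{p-1}}{\int_V\al^p},
\qquad
\Gamma=\Gamma^{\mathrm{pp}}_\be(\al):=\inf_{V\subsetneq X}\frac{c-\mu(V)}{n-\dim V}.
\]
The equation is solvable exactly when $\Gamma>0$. If $\Gamma\leq0$, the
subvarieties attaining the infimum are called \emph{optimally destabilizing}.
Khalid and Sj\"ostr\"om Dyrefelt \cite{KSD1,KSD2} showed that they are finite in
number on surfaces, and in higher dimension under additional positivity
assumptions.

\subsection{Finiteness for curves and divisors}
Our purpose is to give a simpler proof of the following unconditional result.

\begin{thm}[{\cite[Theorem 1.3]{SSD}}]\label{thm:main}
For any K\"ahler classes $\al,\be$ on $X$, there are only finitely many
optimally destabilizing curves and divisors.
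\end{thm}

\noindent For divisors we show that the first two derivatives of the polynomial
$\xi\mapsto c\,\xi^n-n\be\cdot\xi^{n-1}$ at $\al$ satisfy an inequality of Hodge
index type (Lemma~\ref{lem:hodge}). As in Zariski's lemma on surfaces, this
forces the optimal divisors to be linearly independent in cohomology. For curves
we combine a pointwise inequality with the Demailly--P\u{a}un theorem. The whole
proof is in Sections~\ref{sec:prelim}--\ref{sec:divisors}.

\subsection{A fixed analytic set and the intermediate dimensions}
In \cite{SSD} the finiteness of divisors is deduced from part (1) of the next
theorem. We do not need it for Theorem~\ref{thm:main}, but it too has a short
proof, which also gives part (2). This is the content of Section~\ref{sec:siu}.

\begin{thm}\label{thm:all}
Suppose that $\Gamma\leq0$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{SSD})} For some K\"ahler current $T\in\al$ and
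some $\delta>0$, the proper analytic set $E_\delta(T)=\{\nu(T,\cdot)\geq\delta\}$
contains every optimally destabilizing subvariety.
\item \textup{(\cite{Liu3})} The optimally destabilizing subvarieties of all
dimensions form a finite set.
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier work}
The two theorems are known, and only their proofs are at issue here. Like the
earlier proofs, ours take the existence theorem for the J-equation as given.

For divisors, \cite{SSD} uses Chen's mass concentration on the diagonal of
$X\times X$ and a regularization of the resulting current. The closest earlier
proof is that of Fu and Zhang \cite{FZ}, who obtain linear independence and also
a numerical gap. They solve an auxiliary nonlinear equation on modifications of
$X$, deduce an estimate for modified nef classes, and apply Boucksom's theory of
exceptional families \cite{Bou04}. Section~\ref{sec:divisors} replaces these
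steps by one linear equation on $X$. Intersection forms on null divisors were
used earlier by Liu, on threefolds \cite{Liu1} and under extra hypotheses in
higher dimension \cite{Liu2}. Choosing a representative by an elliptic equation
and then arguing pointwise is the classical route to the Hodge index theorem;
see \cite{Xia18} for its use with Hessian equations.

For curves we follow \cite{SSD,Liu1} in showing that $c\al-\be$ is nef and big.
A one-line inequality replaces the Khovanskii--Teissier computation of
\cite{SSD}, and induction on dimension, as in \cite{KSD2}, removes the need for
the Collins--Tosatti theorem \cite{CT15}.

The proofs of Theorem~\ref{thm:all} in \cite{SSD,Liu3}, and the analyticity
theorem of Fang and Ma \cite{FM}, rely on diagonal mass concentration. We use
instead Lamari's duality \cite{Lam99}, in the manner of Chiose \cite{Chi16} and
Popovici \cite{Pop16}, with an auxiliary equation of the same shape as in
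\cite{FZ}. The gluing formula comes from Demailly \cite{Dem92}, and the control
of convolutions by Lelong numbers from \cite{BK07,Che21}. Because we test against
a fixed closed form on each subvariety, we can omit the gluing with a smooth
subsolution carried out in \cite{SSD,Liu3}. The passage to a resolution follows
\cite{FZ,Liu3}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Traces and Chen's theorem}
Let $A$ and $\chi$ be positive $(1,1)$-forms on $\mathbb C^m$. On a
$p$-dimensional subspace $W$ we have
$p\chi\wedge A^{p-1}=(\tr_{A|_W}\chi|_W)A^p$. This trace increases with $W$, as
one sees by extending an orthonormal basis. It is convex and decreasing in $A$,
because matrix inversion is. Its maximum over hyperplanes is denoted by
$P_\chi(A)$, and equals the sum of the $m-1$ largest eigenvalues of $\chi$
relative to $A$.

\begin{thm}[{\cite[Theorem 1.11]{Che21}}]\label{thm:chen}
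Let $\omega,\chi$ be K\"ahler forms on a connected compact $m$-dimensional
manifold $Y$, and let $c,\eta>0$. Suppose that
$\mu_{[\omega],[\chi]}(V)\leq c-(m-\dim V)\eta$ for every subvariety
$V\subseteq Y$. If $f>-\frac1{2m}c^{1-m}$ is smooth and
\[
\int_Yf\chi^m=\int_Y\bigl(c\,\omega^m-m\chi\wedge\omega^{m-1}\bigr),
\]
then there is a K\"ahler form $\Omega\in[\omega]$ with
$\tr_\Omega\chi+f\chi^m/\Omega^m=c$ and $P_\chi(\Omega)<c$.
\end{thm}

\noindent The proof of Theorem~\ref{thm:main} uses only the case $f=0$.

\subsection{Reduction to the semistable boundary}
If $\Gamma>0$ there are by definition no optimal destabilizers, so let
$\Gamma\leq0$. Slopes are bounded above because $C\al-\be$ is K\"ahler for large
$C$, so $\Gamma$ is finite. Replacing $\be$ by $\be+s\al$ adds $s\dim V$ to
$\mu(V)$, and hence adds $s$ to every quotient in the definition of $\Gamma$
(compare \cite{SD20}). We may therefore replace $\be$ by the K\"ahler class
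$\be-\Gamma\al$ without changing the optimal destabilizers. From now on we assume
\begin{equation}\label{eq:nef}
\mu(V)\leq c\qquad\text{for every subvariety }V\subseteq X.
\end{equation}
The optimal destabilizers are now the $V\subsetneq X$ with $\mu(V)=c$, which we
call \emph{null}.

For $s>0$ put $c_s=c+ns$. Then $\mu_{\al,\be+s\al}(V)\leq c_s-(n-\dim V)s$, with
equality for $V=X$. Theorem~\ref{thm:chen} with $f=0$ gives K\"ahler forms
\begin{equation}\label{eq:approx}
\omega_s\in\al,\qquad\chi_s\in\be+s\al,\qquad\tr_{\omega_s}\chi_s=c_s.
\end{equation}

\section{Finiteness of optimally destabilizing curves}\label{sec:curves}

\noindent Put $\rho=c\al-\be$. A curve $C$ is null exactly when $\rho\cdot C=0$.

\begin{lem}\label{lem:big}
The class $\rho$ is nef, and $\int_Z\rho^m\geq\int_Z\be^m>0$ for every subvariety
$Z\subseteq X$ of dimension $m\geq2$.
\end{lem}

\begin{proof}
By \eqref{eq:approx} the forms $c_s\omega_s-\chi_s$ are K\"ahler, and their
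classes tend to $\rho$. At a smooth point of $Z$, the eigenvalues
$\la_1,\dots,\la_m$ of $\chi_s|_Z$ relative to $\omega_s|_Z$ have sum at most
$c_s$. Thus $c_s-\la_i\geq\la_{i+1}$, with indices modulo $m$. Multiplying gives
$(c_s\omega_s-\chi_s)^m\geq\chi_s^m$ on $Z$. Integrate and let $s\to0$.
\end{proof}

\begin{prop}\label{prop:curves}
Every subvariety $Z\subseteq X$ contains only finitely many null curves.
\end{prop}

\begin{proof}
We use induction on $m=\dim Z$, the case $m=1$ being trivial. For $m\geq2$, take
a resolution $\pi:Y\to Z$ with $Y$ K\"ahler. By Lemma~\ref{lem:big}, $\pi^*\rho$
is nef and has positive top self-intersection. Such a class contains a K\"ahler
current \cite[Theorem 2.12]{DP04}, which can be chosen smooth outside a proper
analytic set $N$ \cite{Dem92}. Enlarge $N$ so that $\pi$ is an isomorphism over
$Z\setminus\pi(N)$. If a curve $C\subset Z$ is not contained in $\pi(N)$, the
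current restricts to a nonzero positive measure on the normalization of its
strict transform, so $\rho\cdot C>0$. Hence each null curve in $Z$ lies in one of
the finitely many components of $\pi(N)$, and these have dimension less than $m$.
\end{proof}

\section{Finiteness of optimally destabilizing divisors}\label{sec:divisors}

\noindent For $\xi,\zeta\in H^{1,1}(X,\RR)$ define
\begin{align*}
L(\xi)&=n\bigl(c\al^{n-1}-(n-1)\be\cdot\al^{n-2}\bigr)\cdot\xi,\\
Q(\xi,\zeta)&=\tbinom n2\bigl(c\al^{n-2}-(n-2)\be\cdot\al^{n-3}\bigr)\cdot\xi\cdot\zeta,
\end{align*}
where the term with $\al^{n-3}$ is absent if $n=2$. Then $L(\xi)$ and
$Q(\xi,\xi)$ are the coefficients of $t$ and $t^2$ in
$c(\al+t\xi)^n-n\be\cdot(\al+t\xi)^{n-1}$.

\subsection{The Hodge index inequality}

\begin{lem}\label{lem:hodge}
Under \eqref{eq:nef}, every $\xi\in H^{1,1}(X,\RR)$ satisfies
\[
Q(\xi,\xi)\leq\frac{c^{n-1}}{4\be^n}\,L(\xi)^2.
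\]
\end{lem}

\begin{proof}
Both sides depend continuously on $\be$, so it suffices to treat the pairs
$(\al,\be+s\al)$ with $s>0$. By \eqref{eq:approx} we may thus assume that
$\tr_\omega\chi=c$ for K\"ahler forms $\omega\in\al$ and $\chi\in\be$.

Let $\theta$ be a smooth representative of $\xi$. At a given point choose a frame
in which $\omega=I$ and $\chi=\Lambda=\operatorname{diag}(\la_1,\dots,\la_n)$,
and put $a=\tr(\Lambda\theta)$. Since $\tr\Lambda=c$,
\begin{align*}
\frac{c(\omega+t\theta)^n-n\chi\wedge(\omega+t\theta)^{n-1}}{\omega^n}
&=\det(I+t\theta)\Bigl(c-\tr\bigl(\Lambda(I+t\theta)^{-1}\bigr)\Bigr)\\
&=ta+t^2\bigl(a\tr\theta-\tr(\Lambda\theta^2)\bigr)+O(t^3).
\end{align*}
Completing the square, we get
\[
a\tr\theta-\tr(\Lambda\theta^2)
\leq\sum_i\bigl(a\theta_{i\bar i}-\la_i\theta_{i\bar i}^2\bigr)
\leq\frac{a^2}4\sum_i\frac1{\la_i}.
\]
Integration against $\omega^n$ therefore gives
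\begin{equation}\label{eq:LQ}
L(\xi)=\int_Xa\,\omega^n,\qquad
Q(\xi,\xi)\leq\frac14\int_Xa^2\sum_i\frac1{\la_i}\;\omega^n.
\end{equation}

We now choose $\theta$. Adding $dd^cu$ to $\theta$ changes $a$ by
$\tr(\Lambda\,dd^cu)$. This operator is elliptic and its kernel consists of the
constants. It is self-adjoint for the measure $\omega^n$, because it equals
$dd^cu\wedge\Psi/\omega^n$ for the closed form
$\Psi=n(c\,\omega^{n-1}-(n-1)\chi\wedge\omega^{n-2})$. So its image consists of
all smooth functions of mean zero, and we can arrange that
\[
a=\frac{L(\xi)}{\be^n}\,\frac{\chi^n}{\omega^n}
 =\frac{L(\xi)}{\be^n}\,\la_1\cdots\la_n.
\]
Since $\la_1\cdots\la_n\sum_i\la_i^{-1}\leq(\sum_i\la_i)^{n-1}=c^{n-1}$, the
inequality in \eqref{eq:LQ} becomes
\[
Q(\xi,\xi)\leq\frac{c^{n-1}L(\xi)^2}{4(\be^n)^2}\int_X\chi^n.\qedhere
\]
\end{proof}

\noindent For $n=2$ the lemma reads $\rho^2\,\xi^2\leq(\rho\cdot\xi)^2$, which is
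the usual Hodge index theorem for $\rho=c\al-\be$.

\subsection{Linear independence}

\begin{prop}\label{prop:divisors}
The classes of the null prime divisors are linearly independent in
$H^{1,1}(X,\RR)$.
\end{prop}

\begin{proof}
If $D$ is a null prime divisor, then
\[
L(D)=0,\qquad Q(D,\al)=\tbinom n2\int_D\be\wedge\al^{n-2}>0.
\]
If $D$ and $D'$ are distinct prime divisors, then $D\cdot D'$ is an effective
$(n-2)$-cycle, possibly zero. Applying \eqref{eq:nef} to its components gives
$Q(D,D')\geq0$. (For $n=2$ this just says that $D\cdot D'\geq0$.)

A nontrivial relation between null prime divisors can be written as
\[
\xi:=\sum_{i\in I}a_i\{D_i\}=\sum_{j\in J}b_j\{D_j\},
\]
with positive coefficients, $I\neq\varnothing$ and $I\cap J=\varnothing$. It
follows that $L(\xi)=0$, $Q(\xi,\al)>0$ and $Q(\xi,\xi)\geq0$.
Lemma~\ref{lem:hodge}, applied to $\xi+t\al$, now gives
\[
2t\,Q(\xi,\al)+t^2Q(\al,\al)\leq\frac{c^{n-1}}{4\be^n}\,t^2L(\al)^2,
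\]
which is false for small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:curves} with $Z=X$, and
Proposition~\ref{prop:divisors}.
\end{proof}

\section{An analytic set containing all optimal destabilizers}\label{sec:siu}

\noindent This section proves Theorem~\ref{thm:all} and is independent of
Sections~\ref{sec:curves} and~\ref{sec:divisors}. The key statement is the
following slope estimate. What matters is that the size of the gap depends only
on the dimension and two volumes.

\begin{prop}\label{prop:gap}
Let $\omega,\chi$ be K\"ahler forms with $\tr_\omega\chi<1$ on a connected
compact manifold $Y$ of dimension $m\geq2$, and put
\[
\vep=\frac{\int_Y\chi^m}{4m^2\int_Y\omega^m}\in(0,1).
\]
There are a K\"ahler current $T\in[\omega]$ and $\delta>0$ such that every
subvariety $V\subsetneq Y$ not contained in $E_\delta(T)$ satisfies
$\mu_{[\omega],[\chi]}(V)\leq1-\vep/(2m)$.
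\end{prop}

\noindent For $y\in Y$, let $\sC_y$ be the set of positive $(1,1)$-forms $A$ at
$y$ with $P_\chi(A)\leq1$. This set is convex and stable under adding
semipositive forms. It is closed, since its elements satisfy $A\geq\chi$. A
continuous form is \emph{admissible} if it lies in $\sC_y$ for every $y$.

\subsection{A current obtained by duality}

\begin{lem}\label{lem:current}
There are an $\omega$-plurisubharmonic function $\varphi$ and a weak limit $S$ of
admissible forms such that $(1-\vep)\omega+dd^c\varphi\geq S$.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the weak closure of the set of admissible forms $\gamma$ with
$\int\gamma\wedge\omega^{m-1}\leq\int\omega^m$. It is a compact convex set of
positive currents containing $\omega$. Let $\mathcal B$ be the convex set of
currents $(1-\vep)\omega+dd^cu-R$, where $u$ is a real distribution and $R$ is a
positive $(1,1)$-current. This set is closed. Indeed, pairing with $\omega^{m-1}$
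bounds the mass of $R$ along a convergent net, and the image of $dd^c$ is closed
by the $\partial\bar\partial$-lemma. We must show that $\mathcal K$ meets
$\mathcal B$.

If not, the Hahn--Banach theorem gives a smooth real $(m-1,m-1)$-form $G$ whose
infimum on $\mathcal K$ exceeds its supremum on $\mathcal B$. This forces
$dd^cG=0$, $G\geq0$ and $G\neq0$. Normalizing $\int\omega\wedge G=1$, we have
\begin{equation}\label{eq:sep}
\int_Y\gamma\wedge G>1-\vep\qquad\text{for all }\gamma\in\mathcal K.
\end{equation}
Define a constant $N\geq\frac1{4m}\int\chi^m$ and a function
$f\geq-\frac1{4m}$ by
\[
N=\int_Y\Bigl(\omega^m-m\chi\wedge\omega^{m-1}+\frac{\chi^m}{4m}\Bigr),
\qquad f\chi^m=N\,\omega\wedge G-\frac{\chi^m}{4m}.
\]
All slopes are at most $\max_Y\tr_\omega\chi<1$, so Theorem~\ref{thm:chen}
applies with $c=1$ and gives $\Omega\in[\omega]$. Let
$\la_1\geq\dots\geq\la_m$ be the eigenvalues of $\chi$ relative to $\Omega$, and
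put $P=\la_1+\dots+\la_{m-1}<1$. As $\la_1\cdots\la_m\leq\la_m$, the equation
for $\Omega$ yields
\[
N\,\omega\wedge G=\Bigl(1-P-\la_m+\frac{\la_1\cdots\la_m}{4m}\Bigr)\Omega^m
\leq(1-P)\,\Omega^m.
\]
The form $\gamma=P\Omega$ is admissible and $\gamma\leq\Omega$, so
$\gamma\in\mathcal K$. Using $\Omega\geq\omega/\tr_\Omega\omega$, we find
\[
(\Omega-\gamma)\wedge G
\geq\frac{(1-P)\,\Omega^m}{m\,\omega\wedge\Omega^{m-1}}\;\omega\wedge G
\geq\frac Nm\,\frac{(\omega\wedge G)^2}{\omega\wedge\Omega^{m-1}}.
\]
Since $dd^cG=0$, we have $\int\Omega\wedge G=1$. The Cauchy--Schwarz inequality
now gives $1-\int\gamma\wedge G\geq N/(m\int\omega^m)\geq\vep$, contradicting
\eqref{eq:sep}.
\end{proof}

\subsection{Smoothing}
We normalize Lelong numbers by $\nu(\log|z|,0)=1$.

\begin{lem}\label{lem:smooth}
There are $\delta>0$ and, for small $r>0$, smooth functions $v_r$ and uniformly
bounded Borel functions $b_r$ on $Y$ such that
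$b_r\omega+dd^cv_r\in\sC_y$ at every point $y$, and
\[
\limsup_{r\to0}b_r(y)\leq1-\vep/2\qquad\text{whenever }\nu(\varphi,y)<\delta.
\]
\end{lem}

\begin{proof}
Choose finitely many coordinate balls $U_i$ and smooth functions $\tau_i$ with
compact supports $K_i\subset U_i$ and $\sum\tau_i^2=1$. A subscript $i,r$ denotes
convolution in $U_i$ with a standard kernel of radius $r$. Let $d_r(y)$ be the
maximum of $|\varphi_{i,r}(y)-\varphi_{j,r}(y)|$ over the pairs with
$y\in K_i\cap K_j$. We first show that, for some constant $C_0$,
\begin{equation}\label{eq:osc}
d_r\text{ is uniformly bounded},\qquad
\limsup_{r\to0}d_r(y)\leq C_0\,\nu(\varphi,y).
\end{equation}
In the coordinates of $U_i$, both $\varphi_{i,r}(y)$ and $\varphi_{j,r}(y)$ are
averages of $\varphi$ against probability densities of size $O(r^{-2m})$
supported in $B(y,R)$, where $R$ is a fixed multiple of $r$. Adding a local
potential of $\omega$ to $\varphi$ gives a plurisubharmonic function $\psi$, and
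changes the difference of the averages by $O(r)$. Put
$M(t)=\max_{\overline B(y,t)}\psi$, and let $M(R)$ be attained at $y'$. The
function $M(3R)-\psi$ is nonnegative and superharmonic on
$B(y',2R)\supset B(y,R)$, so its mean over $B(y',2R)$ is at most $M(3R)-M(R)$.
Its two averages therefore lie between $0$ and $C(M(3R)-M(R))$. Since $M$ is
convex in $\log t$, the difference $M(3R)-M(R)$ decreases to
$\nu(\varphi,y)\log3$ as $R\downarrow0$. For a fixed $R$ it is bounded uniformly
in $y\in K_i$, because $\psi$ is locally integrable and locally bounded above.
This proves \eqref{eq:osc}.

Next, for $\delta>0$ define
\[
u_r=\delta\log\sum_i\tau_i^2e^{\varphi_{i,r}/\delta},\qquad
w_i=\tau_i^2e^{(\varphi_{i,r}-u_r)/\delta}.
\]
Then $u_r$ is smooth, $\sum w_i=1$ and $w_i\leq\tau_i^2e^{d_r/\delta}$. At a
point $y$, dropping the terms with $\tau_i(y)=0$ gives a function touching $u_r$
from below. Convexity of $(t_i)\mapsto\log\sum e^{t_i}$ and the bound
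$\tau_i^2dd^c\log\tau_i^2\geq-C\omega$ then give
\[
dd^cu_r\geq\sum_{\tau_i(y)\neq0}w_i\,dd^c\bigl(\varphi_{i,r}+\delta\log\tau_i^2\bigr)
\geq\sum_iw_i\,dd^c\varphi_{i,r}-C_1\delta e^{d_r/\delta}\omega,
\]
with $C_1$ independent of $r$ and $\delta$.

Finally, choose constants $a_r\to1$ such that, in the coordinates of $U_i$, we
have $\chi(y)\leq a_r\chi(y')$ and $\omega(y')\leq a_r\omega(y)$ whenever
$y\in K_i$ and $|y-y'|\leq r$. An admissible $\gamma$ then satisfies
$a_r\gamma(y')\in\sC_y$. Averaging and passing to the weak limit, we get
$a_rS_{i,r}(y)\in\sC_y$. Lemma~\ref{lem:current} gives
$dd^c\varphi_{i,r}\geq S_{i,r}-(1-\vep)a_r\omega$ on $K_i$. So the functions
\[
v_r=a_ru_r,\qquad b_r=a_r^2(1-\vep)+a_rC_1\delta e^{d_r/\delta}
\]
satisfy $b_r\omega+dd^cv_r\geq\sum_iw_i\,a_rS_{i,r}\in\sC_y$. By \eqref{eq:osc},
it remains only to fix $\delta$ so that $C_1\delta e^{C_0}=\vep/2$.
\end{proof}

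\subsection{Analytic containment}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Take $T=\omega+dd^c\varphi\geq\vep\omega$, and $\delta$ as in
Lemma~\ref{lem:smooth}. By Siu's theorem \cite{Siu74}, $E_\delta(T)$ is a proper
analytic set. Let $V\not\subset E_\delta(T)$ have dimension $p<m$ and slope $\mu$,
and consider the closed form
\[
\Theta=p\,\omega^{p-1}-p(p-1)\chi\wedge\omega^{p-2}.
\]
At a smooth point $y$ of $V$, choose a frame of $T_yV$ in which $\omega=I$ and
$\chi=\operatorname{diag}(\la_1,\dots,\la_p)$, and put $\sigma=\sum\la_i<1$. For
$A\in\sC_y$ we have $\sum\la_i/A_{i\bar i}\leq\tr_{A|_V}\chi|_V\leq1$. Hence, by
the Cauchy--Schwarz inequality,
\[
\frac{A\wedge\Theta}{\omega^p}\Big|_V=\sum_i(1-\sigma+\la_i)A_{i\bar i}
\geq\sum_i\la_iA_{i\bar i}\geq\sigma^2.
\]
In particular $\omega\wedge\Theta\geq0$ on $V$. Take $A=b_r\omega+dd^cv_r$ and
integrate. The mean of $\sigma$ with respect to $\omega^p$ is $\mu$, so Stokes'
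theorem gives
\[
\int_Vb_r\,\omega\wedge\Theta\geq\int_V\sigma^2\omega^p\geq\mu^2\int_V\omega^p.
\]
The set $V\cap E_\delta(T)$ has measure zero in $V$. Letting $r\to0$ along a
sequence and using Fatou's lemma, we obtain
\[
(1-\vep/2)\bigl(p-(p-1)\mu\bigr)\geq\mu^2.
\]
With $\eta=1-\mu>0$, this implies $1-\vep/2+(p-1)\eta\geq1-2\eta$. Thus
$\eta\geq\vep/(2p+2)\geq\vep/(2m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We keep \eqref{eq:nef} and rescale $\be$ so that $c=1$.

(1) Apply Proposition~\ref{prop:gap} on $X$ to $\omega=(1+2ns)\omega_s$ and
$\chi=\chi_s$, with $\omega_s,\chi_s$ as in \eqref{eq:approx}. For this pair
every null subvariety has slope at least $(1+2ns)^{-1}$, while $\vep$ has a
positive limit as $s\to0$. For a fixed small $s$, all null subvarieties therefore
lie in $E_\delta(T)$. Divide $T$ and $\delta$ by $1+2ns$.

(2) Let $Z\subseteq X$ be a subvariety of dimension $m\geq2$. It suffices to show
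that the null subvarieties $V\subsetneq Z$ lie in a proper analytic subset of
$Z$. Induction on $m$ then shows that every $Z$ contains only finitely many null
subvarieties, and we take $Z=X$.

Resolve $Z$ by a sequence of blow-ups of $X$ along smooth centres. This gives
$\pi:Y\to Z$, an isomorphism outside a proper analytic set $Z'\subset Z$, and an
effective $\RR$-divisor $D$ on $Y$ supported in $\pi^{-1}(Z')$ such that
$\pi^*\al-\{D\}$ contains a K\"ahler form $\kappa$. Put
\[
\omega=(1+3ns)(\pi^*\omega_s+s\kappa),\qquad\chi=\pi^*\chi_s+s^2\kappa.
\]
Then $\tr_\omega\chi\leq(c_s+ms)/(1+3ns)<1$ wherever $\pi$ is an immersion, and
so everywhere by continuity. As $s\to0$, the constant $\vep$ of
Proposition~\ref{prop:gap} tends to $\int_Z\be^m/(4m^2\int_Z\al^m)>0$.

Let $V\subsetneq Z$ be null of dimension $p$ and not contained in $Z'$, and let
$W$ be its strict transform. The nef classes $(1+s)\pi^*\al$ and
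$\pi^*\al+s[\kappa]$ differ by $s\{D\}$, and $W$ is not contained in the support
of $D$. Hence
\[
\int_W\omega^p\leq(1+3ns)^p(1+s)^p\int_V\al^p,\qquad
\int_W\chi\wedge\omega^{p-1}\geq\int_V\be\wedge\al^{p-1}.
\]
It follows that $\mu_{[\omega],[\chi]}(W)\geq(1+3ns)^{-n}(1+s)^{-n}$. For a small
$s$ independent of $V$, this exceeds $1-\vep/(2m)$, so $W\subset E_\delta(T)$.
Every null $V\subsetneq Z$ therefore lies in $Z'\cup\pi(E_\delta(T))$.
\end{proof}

\end{document}
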